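# An exact local index theorem for parabolic bundles of arbitrary degree on varying curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takhtajan and Zograf computed the curvature of the Quillen metric, defined by the Selberg zeta function, for the endomorphism bundle of a stable parabolic bundle on a fixed curve. We determine the metric itself, with all constants. The parabolic weights are arbitrary real numbers, and the parabolic degree is arbitrary provided $\bar\partial$ is Fredholm. We deduce a local index theorem in which the curve and the bundle vary together, and closed formulas for twisted Selberg zeta values.

## 1. Introduction

### Known results

Takhtajan and Zograf [TZ2] proved a curvature formula with a "cuspidal defect" for $\operatorname{End}E$, where $E$ is stable of parabolic degree zero on a fixed pointed curve. Albin and Rochon [AR] extended it to $E$ itself and to the whole Chern character, still in degree zero on a fixed curve.

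For varying curves, powers of the canonical bundle were treated in [TZ1, TZ3]. Exact isometries were proved by Freixas [Fr] and, for the trivial bundle on orbifolds, by Freixas and von Pippich [FP]. Finski [Fi1, Fi2] obtained the curvature formula and the exact constant for $\xi\otimes K(D)^m$, $m\in\mathbb Z_{\le0}$. There the metric on $\xi$ is smooth across the cusps, so all parabolic weights vanish.

The method of [FP] was designed to extend to flat unitary bundles with finite monodromy at the cusps. Dutour [D] treats flat unitary bundles on modular curves, so the flat case of Theorem A overlaps with his work.

What is new here is the treatment of arbitrary real weights and arbitrary parabolic degree, the explicit dependence of the metric on both, and the resulting curvature formula for all families of curves and bundles. We do not treat orbifold points or higher Chern character forms.

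### Setting

Let $X$ be a compact Riemann surface of genus $g$. Let $X^\circ=X\setminus\{P_1,\dots,P_n\}$, $n\ge1$, be hyperbolic. At each cusp let $q=e^{2\pi iz}$ be the standard coordinate, $y=\operatorname{Im}z$ and $t=-\log|q|=2\pi y$.

A *bundle of weight* $k\in\mathbb R$ is a holomorphic bundle $E$ of rank $r$ on $X$, with a Hermitian metric $h$ over $X^\circ$, such that:

- $y^{-k}h$ is flat in every upper half-plane coordinate;
- on each disc $\{y>1\}\cup\{P_i\}$ there is a holomorphic frame with $h(e_j,e_l)=\delta_{jl}|q|^{2\alpha_j}t^k$ and $0\le\alpha_j<1$.

The $\alpha_j$ are the parabolic weights. The flag at $P_i$ consists of the spans of $\{e_j:\alpha_j\ge\alpha\}$. Sums over $j$ run over all $rn$ weights. The parabolic degree is
$$\deg E+\sum_j\alpha_j=\tfrac12rk(2g-2+n).$$
Every polystable parabolic bundle has such a metric ([MS, Bi] and Lemma 5).

Serre duality exchanges $k$ and $2-k$, so we assume $k<1$. The value $k=1$ is discussed at the end of §5. Put
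$$s=1-k/2,\qquad b=s-\tfrac12>0,\qquad B_1(\alpha)=\alpha-\tfrac12,\qquad B_2(\alpha)=\alpha^2-\alpha+\tfrac16 .$$

The Selberg zeta function is the meromorphic continuation of
$$Z(u)=\prod_\gamma\prod_{l\ge0}\det\big(1-\operatorname{Hol}(\gamma)e^{-(u+l)\ell(\gamma)}\big).$$
Here $\gamma$ runs over oriented primitive closed geodesics, and Hol is the holonomy of the Chern connection. With $h^0=\dim H^0(X,E)$, set
$$Z^*=\lim_{u\to s}\frac{Z(u)}{(u(u-1)-s(s-1))^{h^0}} .$$

We norm $(0,1)$-forms by $\|f\,d\bar z\|^2=4\int|f|^2d^2z$, so that $\Delta=\bar\partial^*\bar\partial$ is the Laplace–Beltrami operator when $E$ is trivial. Since $k<1$, the square-integrable holomorphic sections of $E$ and of $K\otimes E^*$ on $X^\circ$ are exactly those holomorphic on $X$. So
$$\lambda(E)=\det H^0(X,E)\otimes\det H^1(X,E)^{-1}$$
has an $L^2$ metric. Following [TZ2], put $\|\cdot\|_Z^2=\|\cdot\|_{L^2}^2/Z^*$.

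In a cusp the metrics are $e^{2\varphi}|dq/q|^2$ and $|e_j|=e^{\psi_{\alpha_j}}$, with $\varphi=-\log t$ and $\psi_\alpha=-\alpha t+\frac k2\log t$. A *cap at height* $T\ge50$ is a smooth modification of these functions on $t>T$ such that $\varphi+t$ and $\psi_\alpha$ are eventually constant. The capped metrics are smooth on $X$, so they define an ordinary Quillen metric $\|\cdot\|^2_{\rm cap}=\|\cdot\|^2_{L^2}/\det'\Delta$. Put
$$\gamma_\alpha=-\partial_t\psi_\alpha-\tfrac12\varphi_t,\qquad \varepsilon_\alpha=\int_T^\infty\Big[\tfrac1{12}(\varphi_t+1)^2-(\gamma_\alpha-\tfrac12)^2\Big]dt .$$

### Results

**Theorem A.** *We have $0<Z^*<\infty$, and for every cap*
$$\log\frac{\|\cdot\|^2_{\rm cap}}{\|\cdot\|_Z^2}=-r(2g-2+n)I_b+\sum_j\big(C(\alpha_j)-\varepsilon_{\alpha_j}\big),$$
*where, with $\zeta(w,x)$ the Hurwitz zeta function,*
$$I_b=\zeta'(-1)+\zeta'(-1,2b)-b\log\frac{\Gamma(2b)}{2\pi}-b^2,$$
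$$\begin{aligned}C(\alpha)={}&B_2(\alpha)T+\frac{\frac1{12}-b^2}{T}+\big(\tfrac16+2bB_1(\alpha)\big)\log 2T\\&+b\log\frac{2\pi}{\Gamma(1-\alpha)^2}-B_1(\alpha)\log\Gamma(2b)+2\zeta'(-1)-\tfrac1{12}.\end{aligned}$$

Now let $\pi:\mathcal X\to S$ be a holomorphic family of $n$-pointed curves over a complex manifold. Let $E$ be a holomorphic bundle on $\mathcal X$, with holomorphic flags along the marked sections and constant weights. Let $h$ be a metric, smooth off the sections, that makes each fibre a bundle of weight $k$ with this parabolic structure. Such an $h$ exists whenever the fibres are stable (Lemma 5).

Give the relative canonical bundle $K$ the hyperbolic metric. Metrize the cotangent line $L_i$ at $P_i$ by $|dq|=1$. Metrize the graded piece $\mathrm{Gr}_{i\alpha}$ of the flag, of rank $m_{i\alpha}$, by declaring the $e_j$ of weight $\alpha$ orthonormal. Put
$$\Theta_{i\alpha}=c_1(\mathrm{Gr}_{i\alpha})-\alpha\,m_{i\alpha}\,c_1(L_i).$$

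The curvature form $R=R_E-\frac k2R_K\,\mathrm{Id}$ vanishes on the fibres. Contracting it with any $(1,0)$-lift of $\xi\in T^{1,0}S$ therefore gives a well-defined form $\mu_\xi\,d\bar z$ on the fibre. Put
$$\Omega_E(\xi,\bar\eta)=i\int\operatorname{tr}(\mu_\xi\mu_\eta^*)\,d^2z .$$
For a fixed curve this is the Narasimhan–Atiyah–Bott form, normalized as in [TZ2].

**Theorem B.** *The metric $\|\cdot\|_Z$ on $\lambda(E)=\det R\pi_*E$ is smooth, even where $h^0$ jumps, and*
$$\begin{aligned}c_1(\lambda(E),\|\cdot\|_Z)={}&\frac{r(6s^2-6s+1)}{12}\,\pi_*c_1(K)^2-b\,\pi_*\Big(c_1(K)\wedge\tfrac i{2\pi}\operatorname{tr}R\Big)-\frac{\Omega_E}{2\pi^2}\\&-\sum_{i,\alpha}\Big(B_1(\alpha)\,\Theta_{i\alpha}+\tfrac12m_{i\alpha}B_2(\alpha)\,c_1(L_i)\Big).\end{aligned}$$
*The integrals $\pi_*$ over the punctured fibres converge absolutely.*

The forms $\pi_*c_1(K)^2$ and $c_1(L_i)$ are $\pi^{-2}$ times the Weil–Petersson form and $4/3$ times the $i$-th Takhtajan–Zograf form [TZ1, W].

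**Corollary C.** *Let $E$ be a family of stable parabolic bundles on varying curves, and let $\mathcal E$ be its bundle of flag-preserving endomorphisms. Then*
$$\begin{aligned}c_1(\lambda(\mathcal E),\|\cdot\|_Z)={}&\frac{r^2}{12}\pi_*c_1(K)^2-\frac{\Omega_{\mathcal E}}{2\pi^2}+\sum_i\sum_{\alpha\ne\beta}\operatorname{sgn}(\alpha-\beta)(1-2|\alpha-\beta|)\,m_{i\beta}\Theta_{i\alpha}\\&-\frac12\sum_i\sum_{\alpha,\beta}m_{i\alpha}m_{i\beta}B_2(|\alpha-\beta|)\,c_1(L_i).\end{aligned}$$

For a fixed curve this is the main theorem of [TZ2]. Our sign for the defect is the one used in [TZ2, §5.4] to recover Witten's volume; the general formula there is printed with the opposite sign.

**Corollary D.** *Let $X^\circ=\mathbb P^1\setminus\{0,1,\infty\}$, with untwisted Selberg zeta function $Z_0$. Let $s>\frac12$, and let $E=\mathcal O(-1)$ have weights with $\alpha_1+\alpha_2+\alpha_3=2-s$. Then, with $G$ the Barnes function,*
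$$Z(s)=G(2s)\Big(\frac{2\pi}{\prod_i\Gamma(1-\alpha_i)}\Big)^{2s-1}16^{\sum_i(B_2(\alpha_i)-B_2(s))}\Big(\frac{Z_0'(1)}{\pi}\Big)^{6s^2-6s+1}.$$

In particular, every nontrivial unitary character $\chi$ of $\pi_1(X^\circ)$, or its conjugate, has $\sum\alpha_i=1$, and then
$$Z(1,\chi)=\frac{2\cdot16^{\alpha_1^2+\alpha_2^2+\alpha_3^2-1}}{\Gamma(1-\alpha_1)\Gamma(1-\alpha_2)\Gamma(1-\alpha_3)}\,Z_0'(1).$$

The idea of comparing with capped metrics comes from [FP, Fi2]. Gluing by Dirichlet-to-Neumann operators comes from [BFK], and summing uniform asymptotics over Fourier modes from [BGKE]. The key step here is Lemma 4, which evaluates the gluing determinant exactly at a fixed circle.

## 2. Classical inputs

Index the hyperbolic geometry by $1$ and the capped geometry by $2$. For $\mu>0$ put $\sigma=\sqrt\mu$ and $\kappa=\sqrt{\mu+b^2}$.

Suppose $F(\mu)$ is a finite combination of terms $\mu^a(\log\mu)^l$, plus $o(1)$ as $\mu\to\infty$. We write $\operatorname{CT}F$ for its constant term.

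The function $\mathcal L_2(\mu)=\log\det(\Delta_2+\mu)$ satisfies, for $i=2$,
$$\mathcal L_i'(\mu)-\mathcal L_i'(\mu_0)=\operatorname{Tr}\big[(\Delta_i+\mu)^{-1}-(\Delta_i+\mu_0)^{-1}\big],\qquad\operatorname{CT}\mathcal L_i=0.\tag{1}$$
For $i=1$, define the trace by integrating the kernel over the surface truncated at $y=Y$, discarding the multiple of $\log Y$, and letting $Y\to\infty$.

**The trace formula.** We use the geometric side of the resolvent trace formula for unitary multiplier systems of real weight ([Fis, Ch. 2]; see also [H]). It says that the first identity in (1) holds for large $\mu,\mu_0$ with
$$\mathcal L_1(\mu)=\log Z(\tfrac12+\kappa)+r(2g-2+n)I(\kappa)+\sum_jJ_{\alpha_j}(\kappa).\tag{2}$$
Here $u_\pm=\frac12+\kappa\pm\frac k2$, and the identity and parabolic terms are
$$I=\sum_\pm\Big[\zeta'(-1,u_\pm)-\kappa\log\frac{\Gamma(u_\pm)}{\sqrt{2\pi}}\Big]-\kappa^2,\qquad\text{so that}\quad \frac{dI}{d\mu}=-\frac12\sum_\pm\frac{\Gamma'}{\Gamma}(u_\pm),$$
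$$J_\alpha=-\kappa\log(2\sin\pi\alpha)-B_1(\alpha)\log\frac{\Gamma(u_+)}{\Gamma(u_-)}\qquad(\alpha\neq0),$$
$$J_0=-\kappa\log2+\frac12\log\frac{2\pi\,\Gamma(u_+)\Gamma(u_-)}{\kappa\,\Gamma(\kappa)^2\,\Gamma(\kappa+\frac12)^2}.$$

We have chosen the additive constants so that $\operatorname{CT}\mathcal L_1=0$. Indeed, by Stirling's formula $I=-\kappa^2\log\kappa+\frac12\kappa^2+c\log\kappa+o(1)$, which has no constant term in $\mu$. Each $J_\alpha$ is a combination of $\kappa\log\kappa$, $\kappa$ and $\log\kappa$, plus $o(1)$.

At $\mu=0$ we have $u_+=1$ and $u_-=2b$. Hence $I(b)=I_b$, and
$$J_\alpha(b)=-b\log(2\sin\pi\alpha)+B_1(\alpha)\log\Gamma(2b),\qquad J_0(b)=b\log2-\tfrac12\log\big(2b\,\Gamma(2b)\big).\tag{3}$$

**The sphere.** Give $\mathbb P^1$ the metric $e^{2\hat\varphi}g_0$, where $g_0$ is the unit round metric. Give $\mathcal O(-1)=K^{1/2}$ the induced metric multiplied by $e^{2\eta}$. Put
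$$\mathcal D(\eta)=\frac1{2\pi}\int|\nabla\eta|^2,\qquad\mathcal S=\mathcal D(\hat\varphi)+\frac1\pi\int\hat\varphi\,dA_0 .$$
The anomaly formula [OPS, BGS] gives
$$\log\frac{\det'\Delta_{\mathcal O}}{\rm Area}=\tfrac12-4\zeta'(-1)-\log4\pi-\frac{\mathcal S}6,\qquad\log\det\Delta_{\mathcal O(-1)}=-4\zeta'(-1)+\frac{\mathcal S}{12}-\mathcal D(\eta).\tag{4}$$
The constants are the values for the round metric. For $\mathcal O(-1)$ the round eigenvalues are $l^2$, $l\ge1$, with multiplicity $2l$.

## 3. Fourier modes

Fix a frame vector $e_j$ of weight $\alpha$, in either geometry. Put $a=e^{-\varphi}$ and $\gamma=\gamma_\alpha$. Let $x$ be arclength, so $dt=a\,dx$, normalized by $x=\log y$ in the hyperbolic part. The two geometries agree for $x\le2$.

On sections $u(t)e^{im\arg q}e_j$, the substitution $f=ue^{\psi_\alpha+\varphi/2}$ turns $\Delta$ into the following operator on $L^2(dx)$:
$$H_\nu=A^*A,\qquad A=\frac d{dx}+W,\qquad W=(m+\gamma)a,\qquad\nu=m+\alpha .$$
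In the hyperbolic part, $a=t=2\pi e^x$ and $W=\nu a+b$.

As an auxiliary device, change $a$ on $0\le x\le\frac12$ to a smooth positive function that is constant near $0$. Keep $W=\nu a+b$, that is, $\gamma=\alpha+b/a$. Continue $t$ by $dt=a\,dx$, and let $t_0$ be its value at $x=0$. The surface $X$ will be cut at $x=1$ and is not affected.

For $x\in[0,1]$, the Dirichlet realization of $H_\nu$ to the right of $x$ satisfies
$$H_\nu\ge c(1+\nu^2),\qquad c>0.\tag{5}$$
For large $|\nu|$ this follows from the Bochner–Kodaira formula. Each remaining operator has no kernel and has discrete spectrum, except for the hyperbolic zero mode, which is $-d^2/dx^2+b^2$.

For $\mu\ge0$, let $f$ be the positive solution of $(H_\nu+\mu)f=0$ that has finite energy at the right end. Put $p=p_\nu(x,\mu)=-Af/f$. This is the minimum of $\int_x(|AF|^2+\mu|F|^2)$ over $F$ with $F(x)=1$; integrals $\int_x$ run to the right end. Direct calculation gives
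$$\partial_xp=p^2+2Wp-\mu,\qquad\partial_\mu p=f(x)^{-2}\int_xf^2,\tag{6}$$
$$p_\nu(x,0)=0\quad(\nu\ge0),\qquad p_\nu(x,0)^{-1}=\int_x\exp\Big(2\int_x^{x'}W\Big)dx'\quad(\nu<0).\tag{7}$$

Except for the hyperbolic zero mode, define
$$d_\nu(x,\mu)=\int_x\big(p_\nu(\cdot,\mu)-p_\nu(\cdot,0)\big).$$
The Dirichlet Green function has diagonal $f(x')^2\int_x^{x'}f^{-2}$. So (6) gives $\partial_\mu d_\nu=\operatorname{Tr}(H_\nu+\mu)^{-1}$.

For the hyperbolic zero mode we have $p=\kappa-b$, and we put
$$d_0=-(\kappa-b)x-\tfrac12\log(\kappa/b).$$
The Green diagonal is $(1-e^{-2\kappa(x'-x)})/2\kappa$. So the same trace identity holds with $\log Y$ discarded, and again $\partial_xd_0=-p$.

Finally, define
$$\Phi_\nu=d_\nu+\tfrac12\log\frac{\mu+p_\nu^2}{\mu}\quad(\nu\ge0),\qquad\Phi_\nu=d_\nu+\tfrac12\log\frac{\mu+p_\nu^2}{p_\nu(x,0)^2}\quad(\nu<0).$$

Write $\sum^{\rm reg}F_\nu=\sum_\nu(F_\nu-c_\nu\mu)$, with any constants $c_\nu$ that make the sum converge. It is defined up to a multiple of $\mu$.

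On the nonzero modes the Dirichlet Laplacian has eigenvalue counting function $O(\lambda)$. In the cusp this holds because the potentials are at least $c\nu^2e^{2x}-C$. Its inverse is therefore Hilbert–Schmidt. So $\sum^{\rm reg}d_\nu$ exists and tends to $0$ as $\mu\to0$.

**Lemma 1.** *Uniformly for $x\in[0,1]$ and $\mu$ in a complex neighbourhood of $[0,\infty)$,*
$$|p^{(1)}_\nu-p^{(2)}_\nu|\le Ce^{-c(|\nu|+\sqrt{|\mu|})}.$$

*Proof.* Normalize both solutions to equal $1$ at $x$. Then $p^{(1)}-p^{(2)}$ is their Wronskian, which is constant on $[x,2]$.

Each solution equals $\chi-(H_\nu+\mu)^{-1}(H_\nu+\mu)\chi$. Here $\chi$ is a cutoff supported in $[x,x+\frac14]$ with $\chi(x)=1$, and the inverse is the Dirichlet resolvent. By (5) and the Agmon–Combes–Thomas estimate, each solution is $O(e^{-c(|\nu|+\sqrt{|\mu|})})$ near the point $3/2$. By the differential equation, so is its derivative. Evaluate the Wronskian there. ∎

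## 4. Two constant terms

**Lemma 2.** *For the cap,*
$$\operatorname{CT}\sum\nolimits^{\rm reg}\Phi^{(2)}_\nu(0,\mu)=2\zeta'(-1)-\frac1{12}+\frac{\log2-\varphi(t_0)}6-\int_{t_0}^\infty\Big[\frac{(\varphi_t+1)^2}{12}-(\gamma-\tfrac12)^2\Big]dt .$$

*Proof.* Extend $a$ and $\gamma$ evenly across $x=0$. This gives smooth metrics on $\mathbb P^1$ and on $\mathcal O(-1)$.

Since $W$ is even, reflection exchanges $A$ and $A^*$. So if $f$ is the solution regular at the right pole, then $(Af)(-x)$ is the solution regular at the left pole. Their Wronskian is $\pm f(0)^2(\mu+p^2)$.

Normalize $f(x,\mu)=e^{d_\nu(x,\mu)}f(x,0)$, and divide the left solution by $\mu$ when $\nu\ge0$. Near the poles the geometry is flat and the solutions are Bessel functions. With these normalizations their leading terms at the poles do not depend on $\mu$. The Gelfand–Yaglom formula therefore gives, on the sphere,
$$\det(1+\mu H_\nu^{-1})=e^{2\Phi_\nu(0,\mu)}.$$
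Summing over $\nu$ shows that the required constant term is $-\frac12\log\det\Delta_{\mathcal O(-1)}$.

Here $\hat\varphi=\varphi+\log\cosh(t-t_0)$ and $\eta_t=\frac12-\gamma$. Integration by parts, with $\int_0^\infty(1-\tanh)^2=2\log2-1$, gives
$$\tfrac12\mathcal S=2\varphi(t_0)+\int_{t_0}^\infty(\varphi_t+1)^2dt+1-2\log2 .$$
Now apply (4). ∎

**Lemma 3.** *For the cusp,*
$$-\operatorname{CT}\sum\nolimits^{\rm reg}\Phi^{(1)}_\nu(0,\mu)=B_2(\alpha)t_0+\int_{t_0}^\infty\Big(\frac{\varphi_t^2}{12}-\frac{b^2}{a^2}\Big)dt+D_\alpha,$$
*where $D_0=-\frac12\log2b$ and, for $\alpha\ne0$,*
$$D_\alpha=b\log\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)}+2bB_1(\alpha)\log4\pi .$$

*Proof.* The zero mode gives $\Phi_0(0,\mu)=-\frac12\log\frac{\kappa+b}{2b}$, which accounts for $D_0$. From now on let $\nu\ne0$. Primes denote $d/dx$.

*Step 1: an exact formula.* Write
$$W=\omega\cos\beta,\qquad\sigma=\omega\sin\beta,\qquad p=\sigma\tan\theta,\qquad\delta=2\theta-\beta,$$
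with $\omega>0$ and $\beta,2\theta\in(0,\pi)$. Then (6) gives
$$\delta'=2\omega\sin\delta-\beta',\qquad\Phi_\nu'=\operatorname{sgn}(\nu)W-\omega\cos\delta .$$
As $x\to\infty$ the potential tends to $+\infty$, so $p(x,\mu)-p(x,0)\to0$ by (6). By (7), $p(x,0)$ vanishes for $\nu>0$ and tends to $\infty$ for $\nu<0$. In both cases $\delta\to0$ and $\Phi_\nu\to0$. Thus
$$\Phi_\nu(0,\mu)=\int_0^\infty\big(\omega\cos\delta-\operatorname{sgn}(\nu)W\big)dx .$$

*Step 2: a uniform expansion.* For large $\sigma$, uniformly in $\nu$ and $x$,
$$|\beta'|+|\beta''|\le C\sigma/\omega,\qquad|\omega'|\le C\omega,\qquad\omega(x')\ge c\,\omega(x)\ \text{ for }x'\ge x .$$
At $\delta=\pm1$ the derivative $\delta'$ has the sign of $\delta$. Since $\delta\to0$, it follows that $|\delta|<1$ everywhere.

Integrating $\delta'=(2\omega\sin\delta/\delta)\,\delta-\beta'$ from infinity gives $\delta=O(\sigma/\omega^2)$. Then $e=\delta-\beta'/2\omega$ satisfies $e'=2\omega e+O(\sigma/\omega^2)$, so $e=O(\sigma/\omega^3)$. Hence
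$$\omega\cos\delta=\omega-\frac{\beta'^2}{8\omega}+O(\sigma^2/\omega^4),\qquad\beta'=-\frac{\sigma\nu a'}{\omega^2}.$$

Put $\xi=|\nu|a$ and $\omega_0=\sqrt{\xi^2+\sigma^2}$. Taylor expansion in $b$ shows that the integrand of Step 1 equals
$$(\omega_0-\xi)+b\operatorname{sgn}(\nu)\Big(\frac\xi{\omega_0}-1\Big)+\Big(\frac{b^2\sigma^2}{2\omega_0^3}-\frac{a'^2}{a^2}\frac{\sigma^2\xi^2}{8\omega_0^5}\Big)+O\Big(\frac{\sigma^2}{\omega_0^4}\Big).\tag{8}$$
The error term, integrated in $x$ and summed over $\nu$, is $O(\sigma^{-1}\log\sigma)$.

*Step 3: summation.* Regularize by subtracting $\sigma^2/2\xi$ from the first term of (8). Put
$$M_l(w)=\frac{\Gamma(-w/2)\Gamma(l+w/2)}{2\Gamma(l)},\qquad\zeta_\pm(w)=\sum_{\nu>0}\nu^{-w}\pm\sum_{\nu<0}|\nu|^{-w},$$
$$\mathcal A(w)=\int_0^\infty a^{-w}dx=\int_0^1a^{-w}dx+\frac{(2\pi e)^{-w}}w .$$
Integrate and sum the three terms of (8). By the beta integral, their Mellin transforms $\int_0^\infty(\cdot)\,\sigma^{-w-1}d\sigma$ are
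$$M_{-1/2}(w)\,\zeta_+(w-1)\,\mathcal A(w-1)\qquad(2<\operatorname{Re}w<4),$$
$$b\,M_{1/2}(w)\,\zeta_-(w)\,\mathcal A(w)\qquad(1<\operatorname{Re}w<2),$$
$$\zeta_+(w+1)\int_0^\infty\Big[\frac{b^2}2M_{3/2}(w-2)-\frac{a'^2}{8a^2}M_{5/2}(w-2)\Big]\frac{dx}{a^{1+w}}\qquad(0<\operatorname{Re}w<2).$$
They continue meromorphically to $\operatorname{Re}w>-1$ and decay exponentially in vertical strips. Shifting the inversion contour to $\operatorname{Re}w=-\frac12$ shows that the constant terms are the residues at $w=0$.

For the first term, $M_{-1/2}(w)=-1/w+O(1)$, $\zeta_+(-1)=-B_2(\alpha)$ and $\mathcal A(-1)=-t_0$. The residue is $-B_2(\alpha)t_0$.

The second term vanishes if $\alpha=0$. Otherwise, up to higher-order terms,
$$M_{1/2}=-\frac1w+\log2,\qquad\mathcal A=\frac1w-\log2\pi,\qquad\zeta_-=-2B_1(\alpha)+w\log\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)} .$$
The residue is $-D_\alpha$.

For the third term, $\zeta_+(w+1)\sim2/w$, $M_{3/2}(-2)=1$ and $M_{5/2}(-2)=\frac13$. The residue is
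$$\int_0^\infty\Big(b^2-\frac{a'^2}{12a^2}\Big)\frac{dx}a=\int_{t_0}^\infty\Big(\frac{b^2}{a^2}-\frac{\varphi_t^2}{12}\Big)dt.\qquad∎$$

We now add Lemmas 2 and 3. On $[t_0,T]$ the integrand of Lemma 2 equals
$$\frac{\varphi_t^2}{12}+\frac{\varphi_t}6-B_2(\alpha)-\frac{2bB_1(\alpha)}a-\frac{b^2}{a^2}.$$
Also $\varphi(T)=-\log T$ and $\int_{t_0}^Tdt/a=\log(T/2\pi)$. So the number $U_\alpha:=\operatorname{CT}\sum^{\rm reg}(\Phi^{(2)}_\nu-\Phi_\nu^{(1)})(0,\mu)$ equals
$$B_2(\alpha)T+\frac{\frac1{12}-b^2}T+2bB_1(\alpha)\log\frac T{2\pi}+\frac{\log2T}6+2\zeta'(-1)-\frac1{12}+D_\alpha-\varepsilon_\alpha .$$
Using (3) and $\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$, we obtain, both for $\alpha\ne0$ and for $\alpha=0$,
$$U_\alpha-J_\alpha(b)=C(\alpha)-\varepsilon_\alpha.\tag{9}$$

## 5. Gluing, and proof of Theorem A

Let $\mathcal C\subset X$ be the union of the circles $x=1$, and let $\mathcal H=H^{1/2}(\mathcal C,E)$. Define Hermitian forms on $\mathcal H$ by
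$$N_i(\mu)[f]=\min\{\|\bar\partial F\|_i^2+\mu\|F\|_i^2:\ F|_{\mathcal C}=f\}.$$

Each $N_i$ is the sum of an outer part, the same for $i=1,2$, and an inner part that is diagonal in the Fourier modes with entries $p_\nu^{(i)}(1,\mu)$. The operator $N_2$ is the usual elliptic Dirichlet-to-Neumann operator of a compact surface. By Lemma 1, $N_1-N_2$ is smoothing and is analytic in trace norm near $[0,\infty)$.

So both forms are Fredholm, and $\det(N_2^{-1}N_1)$ is defined for $\mu>0$. This determinant tends to $1$ as $\mu\to\infty$, by Lemma 1 and because $N_2$ increases with $\mu$.

By (7) and Lemma 1, the following product converges:
$$\Pi=\prod_j\prod_{\nu<0}\frac{p^{(1)}_\nu(1,0)}{p^{(2)}_\nu(1,0)} .$$

**Lemma 4.** *With the two $L^2$ norms on $\lambda(E)$,*
$$\lim_{\mu\to0}\det(N_2^{-1}N_1)=\Pi\cdot\frac{\|\cdot\|^2_{L^2,1}}{\|\cdot\|^2_{L^2,2}} .$$

*Proof.* Suppose a space $V$ carries two equivalent Hilbert inner products that differ by a trace-class form. Let $\operatorname{rel}(V)$ be the determinant of the first relative to the second. For a finite-dimensional subspace $V'$, the Schur complement formula gives $\operatorname{rel}(V)=\operatorname{rel}(V')\operatorname{rel}(V/V')$. Also $\operatorname{rel}(V^*)=\operatorname{rel}(V)^{-1}$.

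Both forms $N_i(0)$ have the same kernel $\mathcal K$, the boundary values of $H^0(X,E)$. On $\mathcal K$, the derivative $N_i'(0)$ is the $L^2$ inner product of geometry $i$.

Choose a complement to $\mathcal K$ and rescale $\mathcal K$ by $\mu^{-1/2}$. The forms then converge to $N_i'(0)|_{\mathcal K}\oplus N_i(0)$, and their difference converges in trace norm. So the limit equals
$$\operatorname{rel}\big(H^0(X,E)\big)\cdot\operatorname{rel}(\mathcal H/\mathcal K),$$
where $\mathcal H/\mathcal K$ carries the forms $N_i(0)$.

Let $V$ be the space of square-integrable holomorphic sections of $K\otimes E^*$ on $X\setminus\mathcal C$. Its two norms agree on the outer piece. On the discs they have the common orthogonal basis $q^{-m}e_j^*\,dq/q$, $m<0$. By (7), the ratio of the two squared norms of such a vector is $p_\nu^{(2)}(1,0)/p_\nu^{(1)}(1,0)$. So $V$ is the same space in both geometries, and $\operatorname{rel}(V)=\Pi^{-1}$.

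Send $f\in\mathcal H$ to the functional $\vartheta\mapsto\int_X\vartheta\wedge\bar\partial F$ on $V$, where $F$ is any finite-energy extension of $f$. By Stokes' theorem this does not depend on $F$. Taking $F$ supported near $\mathcal C$ shows that it does not depend on $i$.

For the minimizing $F$, the form $\bar\partial F$ is annihilated by $\bar\partial^*$ off $\mathcal C$. Its Hermitian conjugate therefore lies in $V$. So the squared norm of the functional is $N_i(0)[f]$, up to a universal factor.

The map has closed range, because $N_i(0)$ is Fredholm. By Weyl's lemma, the annihilator of its range is $V'=H^0(X,K\otimes E^*)$. Thus $\mathcal H/\mathcal K\cong(V/V')^*$, compatibly with both inner products, and
$$\operatorname{rel}(\mathcal H/\mathcal K)=\Pi\cdot\operatorname{rel}(V').$$
Since $V'=H^1(X,E)^*$, the lemma follows. ∎

*Proof of Theorem A.* Let $\Delta_i^D$ be the Laplacian with Dirichlet condition on $\mathcal C$, and let $\mathcal P_i$ be the Poisson operator. Krein's formula reads
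$$(\Delta_i+\mu)^{-1}-(\Delta_i^D+\mu)^{-1}=\mathcal P_iN_i^{-1}\mathcal P_i^*,\qquad\mathcal P_i^*\mathcal P_i=N_i' .$$
The operator $N_i^{-1}N_i'$ has order $-2$ on $\mathcal C$. So the left side is trace class, with trace $\operatorname{Tr}N_i^{-1}N_i'$.

Subtract the formulas for $i=1$ and $i=2$. The outer Dirichlet problems cancel, and (1) gives
$$\mathcal L_1-\mathcal L_2=\log\det(N_2^{-1}N_1)+\sum_j\sum\nolimits^{\rm reg}\big(d^{(1)}_\nu-d^{(2)}_\nu\big)(1,\mu)+C_0+C_1\mu.\tag{10}$$
This holds for large $\mu$, and hence for all $\mu>0$ by analytic continuation.

By (6), $\partial_x\log p=p+2W$ when $\mu=0$ and $\nu<0$. With the definition of $\Phi_\nu$, this shows that the double sum in (10) equals
$$\sum_j\sum\nolimits^{\rm reg}\big(\Phi^{(1)}_\nu-\Phi^{(2)}_\nu\big)(0,\mu)+\log\Pi-\rho(\mu),$$
where
$$\rho(\mu)=\sum_{j,\nu}\Big[\int_0^1\big(p_\nu^{(1)}-p_\nu^{(2)}\big)(x,\mu)\,dx+\frac12\log\frac{\mu+p_\nu^{(1)}(0,\mu)^2}{\mu+p_\nu^{(2)}(0,\mu)^2}\Big].$$
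By Lemma 1, $\rho(\mu)\to0$ as $\mu\to\infty$. Taking constant terms in (10) therefore gives
$$C_0=\sum_jU_{\alpha_j}-\log\Pi .$$

Now let $\mu\to0$ in (10). We have $\mathcal L_2=h^0\log\mu+\log\det'\Delta_2+o(1)$, and $\mu=u(u-1)-s(s-1)$ for $u=\frac12+\kappa$. By (2) and Lemma 4, $0<Z^*<\infty$ and
$$\log Z^*+r(2g-2+n)I_b+\sum_jJ_{\alpha_j}(b)-\log\det{}'\Delta_2=\log\frac{\|\cdot\|^2_{L^2,1}}{\|\cdot\|^2_{L^2,2}}+\sum_jU_{\alpha_j}.$$
Together with (9), this is Theorem A. ∎

**The case $k=1$.** Here $b=0$. If some $\alpha_j=0$, the continuous spectrum reaches $0$ and $\bar\partial$ is not Fredholm. We do not treat that case.

If all $\alpha_j\ne0$, there is no zero mode and the proof is unchanged up to the final limit. There $I(\kappa)\to2\zeta'(-1)$ and $J_\alpha=-B_1(\alpha)\log\kappa+o(1)$. So Theorem A holds with $Z^*$ the leading Laurent coefficient of $Z$ at $\frac12$, with $I_0=2\zeta'(-1)$, and with the term $\log\Gamma(2b)$ deleted from $C(\alpha)$. Theorem B then holds as stated.

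## 6. Families

*Proof of Theorem B.* We work locally on $S$.

*Step 1: reduction to smooth metrics.* The fibrewise hyperbolic metric is smooth off the sections (Ahlfors–Bers). The vectors $q^{-\alpha_j}e_j$ are parallel orthonormal eigenvectors of the local monodromy of $t^{-k}h$, and the eigenvalues are constant. So $q$ and the $e_j$ can be chosen to depend smoothly on the base point on an annulus around each section. By Cauchy's formula they are then smooth on the whole disc.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define a cap by multiplying the $t$-derivatives of $\varphi+t$ and $\psi_\alpha$ by $\chi(t-T)$. The capped metrics are smooth on $\mathcal X$.

By Theorem A, the ratio $\|\cdot\|_Z/\|\cdot\|_{\rm cap}$ is constant on $S$. Families of curves are locally projective, so the curvature theorem of [BGS] applies. It shows that both metrics are smooth and that, for every $T$,
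$$c_1(\lambda(E),\|\cdot\|_Z)=\pi_*\big[\operatorname{Td}(K^{-1})\operatorname{ch}(E)\big]^{(2,2)}_{\rm cap}.\tag{11}$$
We let $T\to\infty$.

*Step 2: the caps.* Let $z$ be a holomorphic fibre coordinate vanishing on the $i$-th section, and let $v$ denote the point of $S$. Let $u_l=\sum_je_jM_{jl}(z,v)$ be a holomorphic frame adapted to the flag. The matrix $M$ is smooth, it is holomorphic in $z$, and $M_{jl}(0,v)=0$ when $\alpha_j<\alpha_l$.

Substitute $z=e^{-T}z'$ and divide $u_l$ by the constant $e^{\psi_{\alpha_l}(T)}$. Since $|\alpha_j-\alpha_l|<1$, the matrix
$$e^{-(\alpha_j-\alpha_l)T}M_{jl}(e^{-T}z',v)$$
converges in $C^\infty$, exponentially fast, to the block-diagonal part of $M(0,v)$. Likewise $e^Tq\to z'\,\partial_zq(0,v)$.

Hence, up to constant factors, the capped metrics converge smoothly to a model on the unit disc bundle of $L_i^{-1}$. Let $\tau$ be minus the logarithm of the norm on this bundle. In the model:

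- $E=\bigoplus_\alpha\mathrm{Gr}_{i\alpha}$, with the metrics multiplied by $e^{2\psi_\alpha(\tau)}$, where $\psi_\alpha'=-\alpha\chi$;
- the fibre metric is $e^{2\varphi(\tau)}|dz'/z'|^2$, where $\varphi'=\chi-1$.

For a function $f(\tau)$ put
$$c(f)=-\tfrac i\pi\partial\bar\partial f=-f''\,\tfrac i\pi\partial\tau\wedge\bar\partial\tau+f'\,c_1(L_i).$$
Integration over the fibre $\tau\ge0$ gives
$$\int c(f)=-[f']_0^\infty,\qquad\int c(f)c(g)=-[f'g']_0^\infty\,c_1(L_i).$$
In the model $c_1(K^{-1})=c(\varphi)$. So the summand of weight $\alpha$ contributes to (11)
$$\int\Big[c_1(\mathrm{Gr}_{i\alpha})\Big(c(\psi_\alpha)+\frac{c(\varphi)}2\Big)+m_{i\alpha}\Big(\frac{c(\psi_\alpha)^2}2+\frac{c(\psi_\alpha)c(\varphi)}2+\frac{c(\varphi)^2}{12}\Big)\Big].$$
This equals
$$(\tfrac12-\alpha)\,c_1(\mathrm{Gr}_{i\alpha})+m_{i\alpha}\Big(\frac{\alpha^2}2-\frac1{12}\Big)c_1(L_i)=-B_1(\alpha)\Theta_{i\alpha}-\tfrac12m_{i\alpha}B_2(\alpha)c_1(L_i).$$

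*Step 3: the interior.* Apply the same rescaling to the uncapped metric $t^{-k}h$ on $T\le t\le T+1$. It converges exponentially fast to a metric whose curvature is pulled back from $S$.

So, in terms of $dz/z$, $d\bar z/\bar z$ and forms on $S$, the form $R$ is bounded and its components involving the fibre decay exponentially in $t$. Similarly $c_1(K)$ is bounded, and its components involving the fibre are $O(t^{-2})$. This gives absolute convergence.

Put $F=\frac i{2\pi}R$. Then $\operatorname{ch}E=e^{kc_1(K)/2}\operatorname{tr}e^F$, so off the caps the integrand of (11) is
$$\frac{r(6s^2-6s+1)}{12}c_1(K)^2-b\,c_1(K)\operatorname{tr}F+\tfrac12\operatorname{tr}F^2 .$$
Since $R$ vanishes on the fibres, only its mixed components contribute to the last term. They give $\frac12\pi_*\operatorname{tr}F^2=-\Omega_E/2\pi^2$. ∎

**Lemma 5.** *A holomorphic family of stable parabolic bundles with constant weights carries a metric $h$ as in Theorem B.*

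*Proof.* On each fibre $h$ is unique up to a scalar, so by a partition of unity the problem is local on $S$.

First suppose the parabolic degree is zero. We allow the weights at a point to lie in any half-open interval of length one. Let $\mathcal E$ be the bundle of flag-preserving endomorphisms. By stability $h^0(\mathcal E)=1$, so $d=h^1(\mathcal E)$ is constant.

Consider logarithmic connections on the fibres whose residues preserve the flags and act on $\mathrm{Gr}_{i\alpha}$ as $\alpha$. Each fibre has a unitary one [MS, Bi]. These connections therefore form a holomorphic affine bundle over $S$, modelled on the $d$-dimensional spaces $H^0(K\otimes\mathcal E^*)$.

Near a unitary connection, monodromy maps this bundle holomorphically to the manifold of classes of irreducible representations with the prescribed local conjugacy classes. That manifold has complex dimension $2d$, and the unitary classes form a submanifold of real codimension $2d$.

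Each affine fibre is transverse to this submanifold. Indeed, suppose $\vartheta\in H^0(K\otimes\mathcal E^*)$ is tangent to it. Then $\vartheta+\vartheta^*=\nabla f$ on $X^\circ$ for some endomorphism $f$. The form $\vartheta$ decays exponentially in $t$, so $f$ is bounded. Stokes' theorem gives
$$\int\operatorname{tr}\vartheta\wedge\vartheta^*=\int\operatorname{tr}\vartheta\wedge\nabla f=0,$$
so $\vartheta=0$. By the implicit function theorem, the unitary connection depends smoothly on the base point. Its invariant metric can then be chosen smoothly.

In general, subtract the parabolic slope from all weights at $P_1$ and apply the degree-zero case. Multiply the resulting metric by
$$|\varpi|_{\rm hyp}^{k}\exp\Big(\operatorname{Re}\int\varpi'\Big).$$
Here $\varpi$ is a meromorphic relative differential whose divisor consists of disjoint sections. The form $\varpi'$ is the differential of the third kind with imaginary periods whose real residues cancel the unwanted powers of the local coordinates and restore the weights at $P_1$. These residues sum to zero by the degree formula. Both factors depend smoothly on the base point. ∎

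*Proof of Corollary C.* The bundle $\mathcal E$ has weight $0$ and traceless curvature. It is framed by $e_j\otimes e_l^*$ for $\alpha_j\ge\alpha_l$ and by $q\,e_j\otimes e_l^*$ for $\alpha_j<\alpha_l$.

So a pair $(\alpha,\beta)$ gives a graded piece of rank $m_{i\alpha}m_{i\beta}$, whose weight is the fractional part $\{\alpha-\beta\}$. Its form $\Theta$ is $m_{i\beta}\Theta_{i\alpha}-m_{i\alpha}\Theta_{i\beta}$. Apply Theorem B, using $B_2(\{x\})=B_2(|x|)$ and $-B_1(\{x\})=\operatorname{sgn}(x)(\frac12-|x|)$ for $0<|x|<1$. ∎

## 7. Proof of Corollary D

We use the Lipschitz cap in which $\varphi+t$ and $\psi_\alpha$ are constant for $t\ge T$. It is a limit of smooth caps for which $\varepsilon_\alpha\to0$ and the functionals in (4) converge. All equalities involving $T$ below hold up to $o(1)$ as $T\to\infty$.

Write the hyperbolic metric as $e^{2f}|dw|^2$, and put $\ell=\log16$. By the expansion of the modular lambda function, the local parameters $w$, $1-w$, $1/w$ have modulus $e^{\ell-t}(1+O(e^{-t}))$ at their cusps.

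Put $c_i=\alpha_i-\frac12+\frac b3$, so that $\sum c_i=0$. The metric on $E=K^{1/2}$ corresponds to $\eta=b\eta_0+\eta_1$, where
$$\eta_0=f+\tfrac23\log|w(1-w)|,\qquad\eta_1=c_1\log|w|+c_2\log|1-w| .$$
At the $i$-th cusp, $\eta_0=\frac13(t-\ell)-\log t$ and $\eta_1=-c_i(t-\ell)$, up to exponentially small terms.

Let $\mathcal D_0$ be $\frac1{2\pi}\int|\nabla\eta_0|^2$, taken over the complement of the caps. For any metric $e^{2\tilde f}|dw|^2$ on the sphere,
$$\mathcal S=\lim_{R\to\infty}\Big[\frac1{2\pi}\int_{|w|<R}|\nabla\tilde f|^2+4\tilde f(R)+4\log R\Big]+2-4\log2 .$$
Apply Green's formula to the harmonic functions $\eta_1$ and $\log|w(1-w)|$. Their cross terms with $\eta_0$ vanish, because $\eta_0$ takes the same value on the three boundary circles. For the capped metrics we get
$$\mathcal D(\eta)=b^2\mathcal D_0+(T-\ell)\sum c_i^2,\qquad\mathcal S=\mathcal D_0+\tfrac83(T-\ell)-4\log2T+2 .$$

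Put $\Lambda=\log(Z_0'(1)/\pi)$. Theorem A for the trivial bundle, together with (4), gives
$$\mathcal S=3T-6\log2T+3-6\Lambda .$$
This determines $\mathcal D_0$, and hence $\mathcal D(\eta)$.

Now apply Theorem A and (4) to $E$, which has no cohomology. We have $\sum B_1(\alpha_i)=-b$ and $\sum B_2(\alpha_i)=\sum c_i^2+\frac{b^2}3-\frac14$. The terms in $T$ and $\log2T$ cancel, leaving
$$\begin{aligned}\log Z(s)={}&\zeta'(-1)-\zeta'(-1,2b)+2b\log\Gamma(2b)+2b\log\frac{2\pi}{\prod\Gamma(1-\alpha_i)}\\&+\ell\Big(\sum c_i^2-\frac{8b^2}3\Big)+\Big(6b^2-\frac12\Big)\Lambda .\end{aligned}$$
The first three terms sum to $\log G(2b+1)$. The coefficient of $\ell$ is $\sum_i(B_2(\alpha_i)-B_2(s))$, and $6b^2-\frac12=6s^2-6s+1$. ∎
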